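\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{On optimal bounds for Fano fibrations}
\author{Claude}
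\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Z$ be a Fano fibration with $m$-dimensional base and
$r$-dimensional terminal general fiber. Let $H$ be very ample of degree $d$ on
$Z$, and suppose that $af^*H-(K_X+B)$ is ample for an $\epsilon$-lc pair
$(X,B)$. We prove that $-K_X+kf^*H$ is ample for
$k\geq Cd(a+1)^m\epsilon^{-(m(r+1)-1)}$, where $C$ depends only on $\dim X$ and
the factor $d$ can be omitted if $m=1$. None of the exponents can be lowered,
and for $m\neq2$ the bound is optimal up to the constant. We also bound volumes
and log canonical thresholds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\bC$. Our terminology is collected in
Subsections \ref{ss notation} and \ref{ss fibrations}.

An \emph{$(n,d,a,\epsilon)$-Fano fibration} $(f:X\to Z,B,H)$ is a Fano fibration
with $\dim X=n$, together with an $\epsilon$-lc pair $(X,B)$ and a very ample
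divisor $H$ of degree $d$ on $Z$, such that $af^*H-(K_X+B)$ is ample.

Jiang \cite[Theorem 1.4]{Jiang} studied those which are terminal and
almost-extremal. Assuming three conjectures, he found numbers $N$ and $V$,
depending on $n,d,a,\epsilon$, such that $-jK_X+Nf^*H$ is ample, defines a
birational map, and has volume at most $V$. Here $j$ is an integer such that
$|-jK_F|$ is birational for every terminal Fano variety $F$ of the relative
dimension. Birkar \cite{Birkar21,Birkar24} has since proved these conjectures,
and has shown that the varieties $X$ are bounded. Neither argument says how $N$
and $V$ grow with $d$, $a$ and $1/\epsilon$.

The purpose of this paper is to determine this growth. Write $m=\dim Z$ and
$r=n-m$, and put
$$
N_0=\begin{cases}
(a+1)\,\epsilon^{-r}&\text{if }m=1,\\
d\,(a+1)^m\,\epsilon^{-(m(r+1)-1)}&\text{if }m\geq2.
\end{cases}
$$

\begin{thm}\label{thm main}
Fix integers $n>m>0$ and $0<\eta\leq1$. There is a number $C$, depending only on
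$n$ and $\eta$, with the following property.

Let $(f:X\to Z,B,H)$ be an $(n,d,a,\epsilon)$-Fano fibration with $\dim Z=m$
whose general fiber $F$ is $\eta$-lc. Then
\begin{itemize}
\item[(i)] $-K_X+kf^*H$ is ample for all $k\geq CN_0$;
\item[(ii)] if $|-jK_F|$ defines a birational map, then so does $|-jK_X+kf^*H|$
for all integers $k\geq Cj(a+1)\epsilon^{-r}$;
\item[(iii)] $\Vol(X,-K_X+kf^*H)\leq Cd\,\big(k+(a+1)\epsilon^{-r}\big)^m$ for
all $k\geq0$.
\end{itemize}
In {\rm(ii)} and {\rm(iii)} it is enough that $(X,B)$ be $\epsilon$-lc over the
generic point of $Z$.
\end{thm}

In Jiang's setting we can take $\eta=1$, so that $C$ depends only on $n$. His
theorem therefore holds with $N=O(N_0)$ and $V=O(dN_0^m)$, and without the
almost-extremal hypothesis. In general we can take $\eta=\epsilon$.

\begin{thm}\label{thm sharp}
Fix integers $n>m>0$. There is $c>0$, depending only on $n$, with the following
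property. For all $d\geq m$, $a\geq m+1$ and $0<\epsilon\leq\frac12$, there is
an almost-extremal $(n,d',a,\epsilon)$-Fano fibration with $d'\leq d$,
$\dim Z=m$, $X$ terminal and $(X,B)$ $\epsilon$-klt, such that $-K_X+kf^*H$ is
not nef for
$$
k<\begin{cases}
cN_0&\text{if }m\neq2,\\
c\,\big(a\,\epsilon^{-(2r+1)}+d\,a^2\epsilon^{-2r}\big)&\text{if }m=2.
\end{cases}
$$
\end{thm}

So for $m\neq2$, in this range of parameters, the best constants in Jiang's
theorem for bases of degree at most $d$ have exact orders $N_0$ and $dN_0^m$.
(For the lower bound on $V$, use the same $N$ on $\bP^r\times\bP^m$.)
For $m=2$ each of the three exponents in $N_0$ is optimal, but our two bounds
differ by a factor of order $\min\{ad,1/\epsilon\}$, and we have not closed this
gap.

Birational boundedness needs no assumption on the special fibers.

\begin{cor}\label{cor bir}
Fix $n,d,a,\epsilon$. Consider all $(f:X\to Z,B,H)$ as above with $\dim Z>0$,
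where $(X,B)$ is only required to be $\epsilon$-lc over the generic point of
$Z$. Then the varieties $X$ are birationally bounded.
\end{cor}

Part (i) of Theorem \ref{thm main} rests on the following effective form of
Jiang's conjecture LCTB. Its order is optimal for $m\geq2$, and that of
Theorem \ref{thm main}(iii) is optimal for all $m$; see Remark \ref{rem sharp}.

\begin{thm}\label{thm LCTB}
In the situation of Theorem \ref{thm main}, there is $c>0$, depending only on
$n$ and $\eta$, such that $(X,(1+t)B)$ is klt for
$$
0\leq t\leq \frac{c\,\epsilon^{\,n+rm}}{d\,(a+1)^m}.
$$
\end{thm}

The main tool is a general estimate, in which $X$ need not be of Fano type.

\begin{thm}\label{thm lct}
For each $n$ there is $c_n>0$ with the following property. Let $(X,B)$ be a
projective $\epsilon$-lc pair of dimension $n$, and let $G$ be a base-point free
Cartier divisor such that $G-(K_X+B)$ is ample. Let $L$ be a $\bQ$-Cartier Weil
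divisor such that $|L-G|\neq\emptyset$ and $|L|$ defines a generically finite
map. Then every effective $\bQ$-divisor $D\sim_\bQ G$ satisfies
$$
\lct(X,B;D)\geq\frac{c_n\,\epsilon^n}{\Vol(X,L)}.
$$
\end{thm}

\subsection{Earlier results and historical remarks}
The qualitative forms of Theorems \ref{thm LCTB} and \ref{thm lct} are due to
Birkar; see \cite{Birkar24} and, for very ample divisors,
\cite[Theorem 1.8]{Birkar21}. We do not use them. We do use the BAB theorem
\cite[Theorem 1.1]{Birkar21}, only to bound the general fiber. This is the only
source of ineffectivity in our constants, and we do not study their dependence
on $\eta$. Corollary \ref{cor bir} may be compared with the birational
boundedness results of Jiao \cite{Jiao}, in which the coefficients of the
boundary are restricted.

Optimal powers of $\epsilon$ are known for varieties of $\epsilon$-Fano type.
Ambro \cite{Ambro16} treated the toric case, and Jiang--Zou \cite{JZ} treated
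volumes of $3$-folds. Recently Bie--Du--Yu \cite{BDY}, building on a projection
method of Jiao, bounded the anti-canonical volume by $O(\epsilon^{-(2^n-n-1)})$
and obtained a threshold of order $\epsilon^{2^n-1}$ for interpolating between
anti-canonical divisors. These theorems do not address ampleness, or the
dependence on $d$ and $a$. For our purposes it is essential that Theorem
\ref{thm lct} has exponent $n$ and is linear in the volume.

\subsection{Sketch of the proof}
The outline is Jiang's. Volumes are bounded by cutting $Z$ with members of
$|H|$, and ampleness follows from the cone theorem once Theorem \ref{thm LCTB}
is known on such a cut \cite[Lemma 3.2 and Section 4]{Jiang}.

To prove Theorem \ref{thm LCTB} we bound $\ord_E(B)$ in terms of the log
discrepancy of $E$. If $\ord_E(B)$ is large, a bootstrap in the style of Viehweg
and Popa--Schnell \cite{PS} gives a linear system which is free on the general
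fiber but vanishes to high order along $E$. We push its self-intersection down
to the base and test it on movable curves, as is done for the CM line bundle in
\cite{CP}. This reduces the problem to thresholds of divisors pulled back from
$Z$ (Proposition \ref{prop base}), to which Theorem \ref{thm lct} applies.

In the toric case, estimates like Theorem \ref{thm lct} come from Minkowski's
theorem; see \cite{Hensley,Ambro16}. We apply Minkowski's theorem to the polar
of a Newton--Okounkov body. The difficulty is that the resulting lattice vector
need not define a valuation. We first find monomial coordinates of bounded
degree (Proposition \ref{prop coordinates}). The Euler derivation of the lattice
vector then has bounded poles, and this forces the vector to define a valuation
(Lemma \ref{lem lift}).

\section{Preliminaries}
\subsection{Notation and conventions}\label{ss notation}
We follow \cite{KM} and \cite{Laz}. In a \emph{pair} $(X,B)$, the variety $X$ is
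normal, $B$ is an effective $\bQ$-divisor, and $K_X+B$ is $\bQ$-Cartier. The log
discrepancy of a prime divisor $E$ over $X$ is denoted by $A_{X,B}(E)$; we use
this notation also when $B$ is not effective. For $0<\epsilon\leq1$, the pair is
\emph{$\epsilon$-lc} (resp.\ \emph{$\epsilon$-klt}) if all log discrepancies are
$\geq\epsilon$ (resp.\ $>\epsilon$). A divisor is \emph{vertical} if it does not
dominate the base. We often use the same letter for a $\bQ$-Cartier divisor and
its pullbacks.

\subsection{$(n,d,a,\epsilon)$-Fano fibrations}\label{ss fibrations}
\begin{definition}
A \emph{Fano fibration} is a contraction $f:X\to Z$ of normal projective
varieties such that $\dim X>\dim Z$ and $-K_X$ is $\bQ$-Cartier and $f$-ample.
For a rational number $a\geq0$, the triple $(f,B,H)$ is an
\emph{$(n,d,a,\epsilon)$-Fano fibration} if $\dim X=n$, the pair $(X,B)$ is
$\epsilon$-lc, $H$ is very ample on $Z$ with $H^{\dim Z}=d$, and $aH-(K_X+B)$ is
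ample. It is \emph{almost-extremal} if the vertical part of $B$ is
$\bQ$-linearly trivial over $Z$.
\end{definition}

The definition in \cite{Jiang} requires in addition that $X$ be terminal and
$(X,B)$ be $\epsilon$-klt.

\begin{remark}\label{rem normal}
Replace $a$ by $\lfloor a\rfloor+1$ and $\epsilon$ by $\epsilon/2$, and add to
$B$ a general effective $\bQ$-divisor in the ample class $aH-(K_X+B)$. This
reduces Theorems \ref{thm main} and \ref{thm LCTB} to the corresponding
statements in which the ampleness hypothesis is replaced by
\begin{equation}\label{eq normal}
K_X+B\sim_\bQ aH,\qquad a\in\bZ_{>0}.
\end{equation}
Then $B$ is $f$-ample. If $\dim Z\geq2$, the fibration $X_1\to Z_1$ over a
general $Z_1\in|H|$ satisfies \eqref{eq normal} with $a+1$ in place of $a$. It
has the same $d$, $\epsilon$ and general fiber.
\end{remark}

\subsection{Volumes}
Let $Y$ be smooth and projective, $S$ a smooth member of a base-point free
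linear system, $D$ a $\bQ$-divisor, and $x>0$ rational. The restriction
sequences give
\begin{equation}\label{eq cut}
\Vol(Y,D)\leq\Vol(Y,D-xS)+x\,(\dim Y)\Vol(S,D|_S);
\end{equation}
see \cite[Lemma 2.5]{Jiang}. If $S$ is disconnected, the last volume is summed
over its components.

\subsection{Direct images and the canonical bundle formula}
The next statement is Koll\'ar's vanishing theorem \cite[Chapter 10]{Kollar}
combined with Castelnuovo--Mumford regularity.

\begin{thm}\label{thm gg}
Let $g:Y\to Z$ be a surjective morphism of projective varieties with $Y$ smooth,
and let $H$ be very ample on $Z$. Let $D\sim_\bQ K_Y+\Theta+xH$ be an integral
divisor, where $\Theta$ has snc support and coefficients in $[0,1)$. If
$x>\dim Z$, then $g_*\OO_Y(D)$ is globally generated.
\end{thm}

Let $g:W\to S$ be a contraction of normal projective varieties, and let $\Delta$
be a $\bQ$-divisor with $K_W+\Delta$ $\bQ$-Cartier. Assume that the general
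fiber of $(W,\Delta)$ is the crepant pullback of a klt pair. For a prime divisor
$Q$ over $S$, the discriminant coefficient is
$$
b_Q(W,\Delta)=1-\min_E\frac{A_{W,\Delta}(E)}{\ord_E(Q)},
$$
where $E$ runs over the prime divisors over $W$ which dominate $Q$.

\begin{thm}[Kawamata, Ambro {\cite[Theorem 2.7]{Ambro04}}]\label{thm cbf}
If $K_W+\Delta\sim_\bQ g^*D$, then on every sufficiently high resolution $S'$ of
$S$ the divisor $D-K_{S'}-\sum_{Q\subset S'}b_Q(W,\Delta)\,Q$ is nef.
\end{thm}

\subsection{Length of extremal rays}
\begin{thm}[{\cite[Theorem 1.1]{Fujino}}]\label{thm cone}
Let $(X,\Delta)$ be a projective pair. Then $\overline{NE}(X)$ is the sum of its
$(K_X+\Delta)$-non-negative part, the image of the closed cone of curves of the
non-lc locus, and rays spanned by curves $\gamma$ with
$0<-(K_X+\Delta)\cdot\gamma\leq2\dim X$.
\end{thm}

\section{Bounds for birationality}\label{sec bir}
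In this section and the next, $f:X\to Z$ is a Fano fibration with $\dim Z=m>0$
and relative dimension $r$, the divisor $H$ is very ample of degree $d$, and
$(X,B)$ is a pair satisfying \eqref{eq normal}. Our only assumption on
singularities is that, for some $\mu$ with $1/\mu\in\bZ_{\geq2}$ and for a
general fiber $F$,
\begin{equation}\label{eq mu}
(F,B|_F+\mu D)\text{ is klt for every effective }D\sim_\bQ-K_F.
\end{equation}
In particular $(X,(1+\mu)B)$ is klt over the generic point of $Z$. Put
$$
s=\frac{a+m+1}{\mu},\qquad \beta(E)=\ord_E(B)-\frac{A_{X,B}(E)}{\mu}.
$$

\begin{prop}\label{prop sections}
Let $E$ be a vertical prime divisor over $X$, and let $j\geq1$ and
$k\geq j(a+s)$ be integers. Then the sections $\tau$ of $-jK_X+kH$ with
$\ord_E(\tau)\geq j\beta(E)$ surject onto $H^0(F,-jK_F)$ for a general fiber
$F$.
\end{prop}

\begin{proof}
Write $\beta=\beta(E)$. Call a rational number $x\geq0$ \emph{admissible} if,
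for sufficiently divisible $p$, the sections of $p(-K_X+(a+x)H)$ of order at
least $p\beta$ along $E$ have no common zero on a general fiber. A rational
number larger than an admissible one is admissible. All large $x$ are
admissible, because $-K_X$ is $f$-ample and $E$ is vertical.

We first prove the conclusion when $x$ is admissible and
\begin{equation}\label{eq k}
k>(j+1)a+(j-\mu)x+m.
\end{equation}
Let $p\Lambda$ be the divisor of a general section as above, with $p>j$. Then
$\Lambda\sim_\bQ B+xH$ and $\ord_E(\Lambda)\geq\beta$. With
$\Delta=(1+\mu)B+(j-\mu)\Lambda$, the pair $(X,\Delta)$ is klt over the generic
point of $Z$, and
$$
K_X+\Delta+jK_X\sim_\bQ\big((j+1)a+(j-\mu)x\big)H.
$$
Take a log resolution $\pi:Y\to X$ on which $E$ appears, and put
$$
\mathcal F=(f\pi)_*\OO_Y\big(\lceil K_Y-\pi^*(K_X+\Delta+jK_X)\rceil+kH\big).
$$
This is a subsheaf of $f_*\OO_X(-jK_X+kH)$, and the two agree at the generic
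point. It is globally generated by Theorem \ref{thm gg}. Its sections satisfy
$$
\ord_E(\tau)>-A_{X,\Delta}(E)=\mu\beta+(j-\mu)\ord_E(\Lambda)\geq j\beta,
$$
as required.

Now choose $j$ such that $-jK_X$ is Cartier and $f$-free, and take the least
integer $k$ satisfying \eqref{eq k}. As $a+m+1=\mu s$, we find that
$(\mu s+(j-\mu)x)/j$ is admissible. By iteration, every rational $x>s$ is
admissible. Finally, for arbitrary $j$ and $k\geq j(a+s)$, inequality
\eqref{eq k} holds when $x$ is close to $s$.
\end{proof}

Multiplying these sections by those of $H$ gives the following.

\begin{cor}\label{cor sections}
If $|-jK_F|$ defines a birational map, then so does $|-jK_X+kH|$ for every
integer $k>j(a+s)$.
\end{cor}

\section{Bounds for volumes}\label{sec vol}
We keep the notation of Section \ref{sec bir} and prove two statements.

\begin{prop}\label{prop volume}
For $k\geq0$ we have $\Vol(X,B+kH)\leq n^md\,(k+s)^m(-K_F)^r$.
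\end{prop}

\begin{prop}\label{prop base}
Suppose that $-\ell K_F$ is very ample, and put $C_1=(2r+3)(-\ell K_F)^r$. For
every vertical prime divisor $E$ over $X$ there is an effective $D\sim_\bQ H$ on
$Z$ with
$$
\beta(E)\leq C_1s\,\ord_E(f^*D).
$$
\end{prop}

Both follow from an estimate over curves. For the second we need curves on all
birational models of $Z$. Write $b_Q=b_Q(X,0)$.

\begin{lem}\label{lem disc}
On every resolution $Z'$ of $Z$, the divisor $K_{Z'}+\sum b_QQ+(m+1)H$ is
$\bQ$-linearly equivalent to an effective divisor.
\end{lem}

\begin{proof}
By the ramification formula for a finite projection $Z\to\bP^m$, we can choose
the divisors $K_Z$ and $H$ so that $K_Z+(m+1)H\geq0$. We show that the divisor
in the statement is then effective.

Fix a prime divisor $Q_0\subset Z'$. Let $B_0\sim_\bQ-K_X+kH$, with $k\gg0$, be
a small multiple of a general very ample divisor. By Bertini's theorem on a log
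resolution, $b_{Q_0}(X,B_0)=b_{Q_0}$. By Theorem \ref{thm cbf}, on a high
resolution $Z''\to Z'$ the divisor
$$
K_{Z''}+\sum b_Q(X,B_0)\,Q+(m+1)H
$$
is anti-nef over $Z$. Its pushforward to $Z$ is effective, since
$b_Q(X,B_0)\geq0$ for prime divisors $Q$ on $Z$. By the negativity lemma it is
effective. In particular its coefficient at $Q_0$ is non-negative.
\end{proof}

\begin{lem}\label{lem curve}
Let $Z'$ be a resolution of $Z$, and let $\pi:Y\to X$ be a resolution with a
morphism $g:Y\to Z'$ over $Z$. Let $\gamma\subset Z'$ be the intersection of
general members of $m-1$ big base-point free linear systems, and put
$W=g^{-1}(\gamma)$. Then $(B-xH)|_W$ is not $\bQ$-linearly equivalent to an
effective divisor for $x>s$, and for $k\geq0$ we have
$$
\Vol\big(W,(B+kH)|_W\big)\leq(r+1)(k+s)(H\cdot\gamma)(-K_F)^r.
$$
\end{lem}

\begin{proof}
After blowing up $Y$, we may assume that each $b_Q$ with $Q\subset Z'$ is
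computed by a divisor on $Y$. Write $K_Y+\Gamma=\pi^*K_X$. Suppose that
$0\leq\Lambda\sim_\bQ(B-xH)|_W$, and put
$$
\Delta=\big(\Gamma+(1-\mu)\pi^*B\big)|_W+\mu\Lambda .
$$
By adjunction,
$K_W+\Delta\sim_\bQ g^*\big(K_\gamma+((a-\mu x)H-K_{Z'})|_\gamma\big)$.
By \eqref{eq mu}, Theorem \ref{thm cbf} applies. So the discriminant of
$(W,\Delta)$ has degree at most $((a-\mu x)H-K_{Z'})\cdot\gamma$.

On the other hand $\Delta\geq\Gamma|_W$, and restriction to the general $W$
preserves the coefficients and multiplicities of the divisors computing the
$b_Q$. Hence the discriminant is at least $(\sum b_QQ)|_\gamma$. By Lemma
\ref{lem disc}, its degree is at least $-(K_{Z'}+(m+1)H)\cdot\gamma$. Thus
$\mu x\leq a+m+1$, that is, $x\leq s$.

The volume bound follows from \eqref{eq cut}, with $S\sim H|_W$ a union of
$H\cdot\gamma$ general fibers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop volume}]
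Cut $Y$ by general members of $|H|$ to get
$Y=Y_0\supset Y_1\supset\dots\supset Y_{m-1}=W$. For $x>s$ the divisor
$(B-xH)|_{Y_i}$ is not big, since otherwise a general choice of the remaining
members would contradict Lemma \ref{lem curve}. By \eqref{eq cut},
$$
\Vol(Y_i,B+kH)\leq n(k+s)\Vol(Y_{i+1},B+kH).
$$
Now apply Lemma \ref{lem curve} with $H\cdot\gamma=d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop base}]
Choose a resolution $Z'$ of $Z$ such that $E$ dominates a prime divisor
$P\subset Z'$, and such that the main component $X'$ of $X\times_ZZ'$ is flat
over $Z'$. Put $L=\ell(B+sH)$. Resolving the linear system of Proposition
\ref{prop sections}, with $j=\ell$ and $k=\ell(a+s)$, we obtain a resolution $Y$
of $X'$ containing $E$, with $g:Y\to Z'$, and a decomposition
$$
L\sim_\bQ M+N .
$$
Here $M$ is a base-point free Cartier divisor which is birational on the general
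fiber, $N$ is effective and vertical, and $\mult_EN\geq\ell\beta(E)$.

Consider the divisor class on $Z'$
$$
R=g_*(L^{r+1})=g_*(M^{r+1})+\sum_{i=0}^rg_*(N\cdot M^i\cdot L^{r-i}).
$$
Every term on the right is effective, because $M$ is free, $N$ is vertical and
$L$ is $g$-nef. The term with $i=r$ shows that $R-\lambda P$ is effective, where
$$
\lambda=\sum_{E'}(\mult_{E'}N)\,(M^r\cdot E'_z).
$$
Here $E'$ runs over the prime divisors of $Y$ with image $P$, and $E'_z$ is the
general fiber of $E'\to P$.

\emph{A lower bound for $\lambda$.} We work over a neighborhood of the generic
point of $P$. Let $Y\to\overline Y$ be the birational contraction over $Z'$
defined by $M$. If $E'$ is not contracted, then $M^r\cdot E'_z\geq1$, so
$\mult_{E'}N\leq\lambda$. Thus $\lambda g^*P-N$ has effective pushforward to
$\overline Y$. Over $\overline Y$ it is numerically equivalent to $-L$, hence
anti-nef. By the negativity lemma it is effective. Therefore
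\begin{equation}\label{eq lambda}
\ell\beta(E)\leq\lambda\ord_E(g^*P).
\end{equation}

\emph{An upper bound for $R$.} Let $Z''\to Z'$ be any resolution, and let
$\gamma\subset Z''$ be a general complete intersection of very ample divisors.
Let $W\to\gamma$ be as in Lemma \ref{lem curve}, on a model dominating $Y$.
The class $R$ can be computed on $X'$. Since $X'\to Z'$ is flat, its formation
commutes with the base change $Z''\to Z'$ \cite[Chapter 6]{Fulton}. So
$R\cdot\gamma=(L|_W)^{r+1}$. The divisor $L|_W$ is nef: it is nef on fibers, and
no horizontal curve lies in $N|_W$. By Lemma \ref{lem curve},
$$
R\cdot\gamma\leq(2r+2)(-\ell K_F)^r\,\ell s\,(H\cdot\gamma).
$$
By the duality theorem of \cite{BDPP}, a divisor which is non-negative on all
such curves is pseudo-effective. Hence $C_1\ell sH-R$ is big, and so is
$C_1\ell sH-\lambda P$. We get an effective $D\sim_\bQ H$ on $Z$ with
$C_1\ell s\ord_P(D)\geq\lambda$. Together with \eqref{eq lambda}, this proves
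the proposition.
\end{proof}

\section{Lower bound of log canonical thresholds}\label{sec lct}
In this section we prove Theorem \ref{thm lct}. It is independent of Sections
\ref{sec bir} and \ref{sec vol}. Put
$$
A=G-(K_X+B),\qquad V=\Vol(X,L)\geq1,\qquad t=\lct(X,B;D).
$$
We may assume that $t\leq1$.

\subsection{Choice of a divisor}
Take a log resolution $\pi:Y\to X$ and write $K_Y+\Delta=\pi^*(K_X+B+tD)$. We
may assume that there is an effective $\bQ$-divisor $\Psi$ with $\pi^*A-\Psi$
ample, such that $\Psi$, $\Delta$ and $\pi^*D$ together have snc support
\cite[Proposition 2.61]{KM}. Perturb $\Psi$ so that the ratios
$\mult_E\Psi/\ord_E(D)$ are distinct, as $E$ runs over the components of
$\Delta$ of coefficient one. Let $E$ be the one with the largest ratio $\rho$,
and put $v=\ord_E$. For small rational $\delta_1>0$, the divisor
$\Delta'=\Delta+\delta_1(\Psi-\rho\,\pi^*D)$ has the following properties:
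\begin{equation}\label{eq tie}
\begin{gathered}
\mult_E\Delta'=1,\quad\text{all other coefficients are}<1,\quad
\pi_*\Delta'\geq0,\\
A':=2G-(K_Y+\Delta')\text{ is ample}.
\end{gathered}
\end{equation}

Within their linear equivalence classes, choose $G\geq0$ with $v(G)=0$, and
$L\geq G$. Put $K=\bC(X)$ and $R_\ell=H^0(X,\ell L)\subset K$. Thus
$1\in R_1\subset R_2\subset\cdots$.

\subsection{Counting sections}
The following lemma is a variant of an argument of K\"uchle \cite{Kuchle}.

\begin{lem}\label{lem count}
Let $\psi:W\to S$ be a surjective morphism of projective varieties, with $W$
smooth and $\dim S=k\geq1$. Let $H_0$ be a big base-point free Cartier divisor
on $S$, and $P$ a $\bQ$-Cartier divisor with $P-H_0$ nef. Let $T$ be an integral
divisor on $W$ with $|T|\neq\emptyset$ and
$$
T\equiv K_W+\Theta+A_0+2k\,\psi^*P,
$$
where $A_0$ is nef and big, and $\Theta$ has snc support and coefficients in
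$[0,1)$. Then $h^0(W,T)\geq P^k$.
\end{lem}

\begin{proof}
Put $p=\lceil P^k\rceil$. We choose general points $x_1,\dots,x_p\in S$ one at a
time. For $j<p$ we have $j<P^k$, so there is an effective $P_j\sim_\bQ P$ with
multiplicity at least $1$ at each of $x_1,\dots,x_j$. We take $x_{j+1}$ outside
$P_j$.

Let $\gamma$ be an irreducible curve through some of these points, and let $x_j$
be the last one on it. If $j>1$, then $\gamma\not\subset P_{j-1}$. Hence
$P\cdot\gamma\geq\sum_{i<j}\mult_{x_i}\gamma$. Since $x_j$ is general, $\gamma$
is not contracted by $|H_0|$, so
$P\cdot\gamma\geq H_0\cdot\gamma\geq\mult_{x_j}\gamma$. It follows that
$2P-\sum E_i$ is nef on the blow-up of $S$ at the $x_i$, where the $E_i$ are the
exceptional divisors.

On the blow-up $\widetilde W$ of $W$ along the smooth fibers $\psi^{-1}(x_i)$,
$$
T-\sum E_i\equiv K_{\widetilde W}+\Theta+A_0+k\Big(2P-\sum E_i\Big).
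$$
By Kawamata--Viehweg vanishing, $H^0(W,T)$ surjects onto
$\bigoplus_iH^0(\psi^{-1}(x_i),T)$. Each summand is nonzero.
\end{proof}

\begin{lem}\label{lem growth}
For $\ell\geq1$ we have $\dim R_\ell\leq(n+1)\ell^nV$ and
$\dim R_{5n\ell}\geq\ell^nV$.
\end{lem}

\begin{proof}
The image of the map defined by $R_\ell$ is a nondegenerate $n$-fold of degree
at most $\ell^nV$. So $\dim R_\ell-n\leq\ell^nV$, which gives the first
inequality.

For the second, take a high resolution $W\to X$, and let $K_W+B_W$ be the
pullback of $K_X+B$. For $i\in\{1,j\}$, let $M_i$ be the least divisor on $W$
bounding the poles of $R_i$. It is effective and base-point free, and its
pushforward is at most $iL$. Apply Lemma \ref{lem count} with $S=W$,
$P=M_1+\frac{\ell}{j}M_j$, $A_0=A$ and $T=G+\lceil2nP-B_W\rceil\geq0$. The
pushforward of $T$ is at most $5n\ell L$, so
$\dim R_{5n\ell}\geq\ell^nM_j^n/j^n$. For large divisible $j$, the number
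$M_j^n/j^n$ is arbitrarily close to $V$ \cite[Theorem 11.4.11]{Laz}.
\end{proof}

\subsection{Monomial coordinates of bounded degree}
Let $\mathcal Y_1$ be the blow-up of $Y\times\bA^1$ along $E\times\{0\}$. Let
$X_0$ be its exceptional divisor, and $\zeta$ the coordinate of $\bA^1$. The
\emph{initial form} of $\sigma\in K^*$ is
$$
\overline\sigma=(\zeta^{-v(\sigma)}\sigma)|_{X_0}\in\bC(X_0)^*.
$$
The initial forms of a basis of $R_\ell$ adapted to the filtration by $v$ are
linearly independent, and span the initial forms of all elements of $R_\ell$.

\begin{prop}\label{prop coordinates}
There is $\ell_0$, depending only on $n$, such that $R_{\ell_0}$ contains
elements $g_1,\dots,g_n$ with algebraically independent initial forms.
\end{prop}

\begin{proof}
Let $k(\ell)\geq1$ be the transcendence degree of the field generated by the
initial forms of $R_\ell$. Put $u=2(n+1)^2(30n^2)^n$. The following claim shows
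that $\ell_0=u^{n-1}$ works.

\begin{claim}
If $k(\ell)=k(u\ell)=k$, then $k=n$.
\end{claim}

Let $E_1$ and $Y_1$ be the strict transforms of $E\times\bA^1$ and
$Y\times\{0\}$ on $\mathcal Y_1$. In the crepant pullback of
$\Delta'\times\bA^1+Y\times\{0\}$, exactly $X_0$, $E_1$ and $Y_1$ have
coefficient one. Subtract $\delta_2(E_1+Y_1)$, for small rational $\delta_2>0$,
and call the result $X_0+\Xi$. By \eqref{eq tie},
$$
\mathcal A:=2G-(K_{\mathcal Y_1}+X_0+\Xi)\sim_\bQ A'+\delta_2E-2\delta_2X_0
$$
is ample over $\bA^1$.

For $i\in\{\ell,u\ell\}$, take an adapted basis of $R_i$ containing $1$. The
functions $\zeta^{-v(\sigma)}\sigma$, with $\sigma$ in this basis, define a map
$\phi_i$ to a projective space. Pass to a log resolution
$\mathcal Y\to\mathcal Y_1$ of both maps and of all divisors involved. We keep
the notation $X_0$ for the strict transform, and $X_0+\Xi$ for the crepant
pullback. All coefficients of $\Xi$ are still $<1$. The divisor $\mathcal A$ is
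nef and big over $\bA^1$, and also on $X_0$.

Let $M_i$ be the pullback under $\phi_i$ of the coordinate hyperplane
corresponding to $\sigma=1$. It is effective and does not contain $X_0$. On a
general fiber over $\bA^1$, its pushforward to $X$ is at most $iL$. Put
$$
M=2n\Big(M_\ell+\frac1uM_{u\ell}\Big),\qquad T=2G+\lceil M-\Xi\rceil .
$$
Then $T\sim_\bQ K_{\mathcal Y}+X_0+\Theta+\mathcal A+M$, where
$\Theta=\lceil M-\Xi\rceil-(M-\Xi)$. By relative Kawamata--Viehweg vanishing,
$H^0(\mathcal Y,T)\to H^0(X_0,T|_{X_0})$ is surjective. The source is a free
$\bC[\zeta]$-module, and $\zeta$ acts as zero on the target. On a general fiber,
the pushforward of $T$ to $X$ is at most $2G+4n\ell L\leq6n\ell L$, because that
of $\Xi$ is effective. Hence
\begin{equation}\label{eq upper}
h^0(X_0,T|_{X_0})\leq\dim R_{6n\ell}\leq(n+1)(6n\ell)^nV.
\end{equation}

Let $S$ be the image of $X_0$ under $(\phi_\ell,\phi_{u\ell})$. It has dimension
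$k$. Both hyperplane classes $H_0$ and $H_1$ are big on $S$, since
$k(\ell)=k(u\ell)$. As $\phi_{u\ell}(X_0)$ is nondegenerate,
$$
H_1^k\geq\dim R_{u\ell}-k\geq\frac{\dim R_{u\ell}}{n+1}.
$$
The divisor $T|_{X_0}$ is effective. So Lemma \ref{lem count} with
$P=H_0+\frac1uH_1$, and Lemma \ref{lem growth}, give
$$
h^0(X_0,T|_{X_0})\geq u^{-k}H_1^k\geq
\frac{u^{-k}}{n+1}\Big(\frac{u\ell}{5n}\Big)^nV.
$$
Comparing with \eqref{eq upper}, we get $u^{n-k}\leq(n+1)^2(30n^2)^n<u$. Thus
$k=n$.
\end{proof}

Blow up $Y$ so that $E$ and the $\dv(g_i)$ together have snc support. Take a
valuation of $\bC(X_0)$ for which the values of the $\overline g_i$ are linearly
independent over $\bQ$. Let $y\in E$ be the center of its restriction to
$\bC(E)$. At $y$, each $g_i$ is a unit times a monomial in the equations of the
components through $y$. By independence there are $n$ such components, and the
exponent vectors $\gamma_i\in\bZ^n$ are linearly independent. Units of
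$\widehat\OO_{Y,y}$ have roots of all orders. So, multiplying these equations by
units, we obtain formal coordinates with
$$
\widehat\OO_{Y,y}=\bC[[z_1,\dots,z_n]],\qquad E=\{z_1=0\},\qquad
g_i=z^{\gamma_i}.
$$
The form $\omega=\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_n}{g_n}$ has a simple
pole along $E$.

Add to $B$ a general effective $\bQ$-divisor in the class $A$. This gives an
$\frac\epsilon2$-lc pair $(X,B^+)$ with $K_X+B^+\sim_\bQ G$ and
$A_{X,B^+}(E)=A_{X,B}(E)=t\,v(D)$. For a suitable integer $p>0$ and functions
$\varphi,\tau\in K$ we have, on $X$,
$$
\dv(\omega)+B^+=G+\tfrac1p\dv(\varphi),\qquad D=G+\tfrac1p\dv(\tau).
$$
If $\omega$ has a simple pole along a prime divisor $E'$ over $X$, then
\begin{equation}\label{eq ld}
A_{X,B^+}(E')=-\ord_{E'}(G)-\tfrac1p\ord_{E'}(\varphi).
\end{equation}
In particular $-v(\varphi)=t\,v(\tau)>0$. Note also that $\tau\in R_p$.

Put $b=n\ell_0+2$ and define, on $X$,
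$$
\Sigma=L+\sum_i(\dv(g_i)+\ell_0L),\qquad
\Gamma=(\dv(\omega)+\Sigma)+B^++(L-G).
$$
Since $\omega$ is logarithmic, $\dv(\omega)+\Sigma\geq0$. Therefore
\begin{equation}\label{eq poles}
0\leq\Gamma\sim_\bQ bL,\qquad \Sigma+L\sim bL,\qquad
\dv(\varphi)+p(\Sigma+L)\geq0 .
\end{equation}

\subsection{From lattice vectors to valuations}
Let $w\in\bR^n_{>0}$ have $\bQ$-linearly independent entries. Then $K$ embeds in
the field of formal series $\sum_{\alpha\in\bZ^n}c_\alpha z^\alpha$ which have
only finitely many terms with $\langle\alpha,w\rangle$ below any given bound.
Let $\nu(\sigma)\in\bZ^n$ be the exponent of the lowest term of $\sigma$, and
put $v_w(\sigma)=\langle\nu(\sigma),w\rangle$. For fixed $\sigma\in K^*$ we have
$v_w(\sigma)\to v(\sigma)$ as $w\to(1,0,\dots,0)$. So we can fix $w$ with
\begin{equation}\label{eq w}
-v_w(\varphi)\leq2t\,v_w(\tau).
\end{equation}

The valuation $\nu$ maps $K^*$ onto $\bZ^n$. Its Newton--Okounkov body $\Omega$
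is the closure of the set of points $\nu(\sigma)/\ell$ with
$0\neq\sigma\in R_\ell$. It is a convex body of volume $V/n!$ \cite{KK}. Define
a norm on $\bR^n$ by
$$
\|e\|=\max\{\langle\alpha,e\rangle\mid\alpha\in\Omega-\Omega\}.
$$
We say that $\sigma\in K^*$ has \emph{degree at most $x$} if
$\dv(\sigma)+\Gamma'\geq0$ for some effective $\Gamma'\sim_\bQ xL$. In that case
some power $\sigma^i$ is a quotient of two elements of $R_{ix}$, so
\begin{equation}\label{eq norm}
|\langle\nu(\sigma),e\rangle|\leq x\|e\|\qquad\text{for all }e\in\bR^n.
\end{equation}

\begin{lem}\label{lem lift}
Let $w'=qw+e$ be a nonzero vector of $\bZ^n$, where $q\geq0$ is real and
$\|e\|\leq\delta\leq\frac1{8b}$. Then there are a prime divisor $E'$ over $X$,
along which $\omega$ has a simple pole, and a positive integer multiple $v'$ of
$\ord_{E'}$, such that
$$
|v'(\sigma)-q\,v_w(\sigma)|\leq3\delta x
$$
for every $\sigma\in K^*$ of degree at most $x$.
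\end{lem}

\begin{proof}
Consider the derivation $\theta=\sum w'_iz_i\,\partial/\partial z_i$. We have
$\theta g_i=\langle\gamma_i,w'\rangle g_i$, and $K$ is finite over
$\bC(g_1,\dots,g_n)$. So $\theta$ preserves $K$, and
$$
\frac{\theta\sigma}{\sigma}\,\omega=\sum_i\langle\gamma_i,w'\rangle\,
\frac{dg_1}{g_1}\wedge\dots\wedge\frac{d\sigma}{\sigma}\wedge\dots\wedge
\frac{dg_n}{g_n},
$$
with $d\sigma/\sigma$ in the $i$-th place. Hence $\theta$ is regular along prime
divisors outside $\Supp\Sigma\cup\Supp\dv(\omega)$. Along a prime divisor $Q$ in
this set, it lowers orders by at most $1+\ord_Q(\omega)\leq2\mult_Q\Gamma$.
Therefore a polynomial of degree $k$ in $\theta$, applied to an element of
$R_\ell$, gives a function with poles bounded by $\ell L+2k\Gamma$. By
\eqref{eq poles}, this function has degree at most $\ell+2bk$.

Let $0\neq\sigma\in R_\ell$. For $j\in\bZ$, let $\sigma_j$ be the sum of the
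terms of $\sigma$ with $\langle\alpha,w'\rangle=j$. We must show that
$\sigma_j=0$ for $j\ll0$. List the nonzero $\sigma_j$ as a finite or infinite
sequence $\sigma_{j_0},\sigma_{j_1},\dots$, in increasing order of $v_w$. The
function $(\theta-j_0)\cdots(\theta-j_{k-1})\sigma\in K$ has lowest exponent
$\nu(\sigma_{j_k})$. So \eqref{eq norm} gives
\begin{equation}\label{eq jk}
|j_k-q\,v_w(\sigma_{j_k})|\leq\delta(\ell+2bk).
\end{equation}
For $i<k$ it follows that
$$
j_i\leq j_k+2\delta(\ell+2bk)\leq j_k+2\delta\ell+\frac k2 .
$$
Suppose that $k\geq1$ and that $j_k$ is smaller than all of $j_0,\dots,j_{k-1}$.
These are $k$ distinct integers, so one of them is at least $j_k+k$. Hence
$k\leq4\delta\ell$.

Consequently $v'(\sigma):=\min_kj_k$ exists, and is attained at an index $k$
with $2bk\leq\ell$. By \eqref{eq jk}, for this index and for $k=0$,
\begin{equation}\label{eq close}
q\,v_w(\sigma)-2\delta\ell\leq v'(\sigma)\leq q\,v_w(\sigma)+\delta\ell .
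\end{equation}

Our series form a field, so the product of two lowest $w'$-homogeneous parts is
nonzero. Thus $v'$ is a valuation on the ring $\bigcup_\ell R_\ell$. It extends
to a $\bZ$-valued valuation of the fraction field, which is $K$ because $L$ is
big. Applying \eqref{eq close} to a numerator and a denominator gives the stated
inequality.

On $\bC(g_1,\dots,g_n)$, the valuation $v'$ is monomial, with integer weights
$\langle\gamma_i,w'\rangle$ which are not all zero. So there it is a multiple of
the valuation of a toric divisor, along which $\omega$ has a simple pole. Its
extension $v'$ to $K$ is then divisorial, and the pole remains simple by the
ramification formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lct}]
The unit ball $\mathcal B$ of our norm is the polar of $\Omega-\Omega$. We have
$\vol(\Omega-\Omega)\leq\binom{2n}{n}\vol(\Omega)$ by the Rogers--Shephard
inequality, and $\vol(\mathcal B)\vol(\Omega-\Omega)\geq4^n/(n!)^2$ by Mahler's
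inequality. Hence $\vol(\mathcal B)\geq1/(n!\,V)$.

Put $\delta=\epsilon/(12b)$. The symmetric convex body
$[-q_0,q_0]\,w+\delta\mathcal B$ contains at least $q_0\|w\|/(2\delta)$
translates of $\delta\mathcal B$ with disjoint interiors. By Minkowski's theorem
there is a nonzero $w'=qw+e\in\bZ^n$ with
$$
\|e\|\leq\delta,\qquad 0\leq q\|w\|\leq2^{n+1}n!\,V\delta^{1-n}.
$$
Let $v'$ be given by Lemma \ref{lem lift}. The function $\varphi$ has degree at
most $pb$ by \eqref{eq poles}, and $\tau$ has degree at most $p$. Using
\eqref{eq ld}, \eqref{eq w} and \eqref{eq norm}, we obtain
$$
\frac\epsilon2\leq-\frac{v'(\varphi)}p
\leq-\frac{q\,v_w(\varphi)}p+3\delta b
\leq2t\,q\|w\|+\frac\epsilon4 .
$$
Thus $t\geq\epsilon\,\delta^{n-1}/(2^{n+4}n!\,V)$. Since $b$ depends only on
$n$, this proves the theorem.
\end{proof}

\section{Examples}\label{sec examples}
\subsection{Bundles over projective space}\label{ss bundles}
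Fix integers $p,r,b\geq1$ and $q\geq2$. Let $h$ be the hyperplane class of
$\bP^p$, and let $o$ be the origin of affine coordinates $x_1,\dots,x_p$. We use
the following ideal, of a kind familiar from the effective Nullstellensatz:
$$
I=(x_1^b,\ x_1-x_2^b,\ \dots,\ x_{p-1}-x_p^b).
$$
It defines a curvilinear scheme of length $b^p$ at $o$, and $I(b)$ is globally
generated on $\bP^p$. Let $U_1,\dots,U_{p-1}$ be general members of $|I(b)|$,
and $U_p$ a general hypersurface of degree $b$ through $o$. Their sum is snc,
and their local equations at $o$ satisfy $I=(u_1,\dots,u_{p-1},u_p^{b^p})$.

There are two versions of the construction. In \emph{Case A} put
$\xi_i=q^{r+1-i}$ for $1\leq i\leq r$. In \emph{Case B} we assume $p=1$, and
change $\xi_1$ to $0$.

Let $Y\to\bP^p$ be the fiber product of $r$ split $\bP^1$-bundles. The $i$-th
bundle has disjoint sections, which define divisors $S_i,S_i'$ on $Y$ with
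$S_i'-S_i\sim(p+1)\xi_ibh$. Put
$$
\Sigma=\sum_i(S_i+S_i')+\sum_jU_j,\qquad
D_i=S_i-S_i'+\xi_i\sum_jU_j,\qquad D_{r+1}=0 .
$$
Then $K_Y+\Sigma\sim(pb-p-1)h$, and $D_i\sim-\xi_ibh$ for $i\leq r$.

Let $\Phi$ be the following set of $\bQ$-divisors, in which $J$ runs through
$|I(b)|$. In Case A it consists of
\begin{gather*}
-D_i,\quad \tfrac1qD_i-D_{i+1}\quad(1\leq i\leq r),\qquad \tfrac1qU_p-D_1,\\
\tfrac1qU_{p-1}-q^rJ-D_1\quad(\text{if }p\geq2),\qquad
\tfrac1qU_j-q^rU_{j+1}-D_1\quad(j\leq p-2).
\end{gather*}
In Case B it consists of
\begin{gather*}
-D_i\quad(1\leq i\leq r),\qquad\tfrac1qD_i-D_{i+1}\quad(2\leq i\leq r),\\
\tfrac1qU_1-D_2,\qquad\tfrac1qD_1-q^{r-1}J-D_2,\qquad U_1-D_1 .
\end{gather*}
Each $\phi\in\Phi$ satisfies $\Sigma-\phi\geq0$, and $-\phi\sim_\bQ xh$ with
$x\leq b$.

For a prime divisor $E$ over $Y$, put
$\Phi(E)=\max_{\phi\in\Phi}\ord_E(\phi)\in\frac1q\bZ$. Suppose that
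$\Phi(E)\leq0$. In Case A we find successively that $\ord_E$ vanishes on
$D_r,\dots,D_1$, on $U_p$, on a general $J$, and on $U_{p-1},\dots,U_1$. In Case
B the order is $D_r,\dots,D_2,U_1,J,D_1$. Since $S_i$ and $S_i'$ are disjoint,
it follows that $\ord_E(\Sigma)=0$. Hence
\begin{equation}\label{eq Phi}
\Phi(E)\geq\tfrac1q\ \text{ if }\ord_E(\Sigma)>0,\qquad
\Phi(E)=0\ \text{ otherwise.}
\end{equation}

Add to each $\Sigma-\phi$ a non-negative multiple of a variable hyperplane, to
reach the class $-K_Y+(p+1)(b-1)h$. For large divisible $j$, let $jB_Y$ be a
general member of the linear system spanned by the $j$-th multiples of these
divisors. For the fixed and exceptional divisors $E$ on any chosen log
resolution of this system,
$$
A_{Y,B_Y}(E)=A_{Y,\Sigma}(E)+\Phi(E)\geq\tfrac1q .
$$
The moving part is smooth and transversal to these divisors, and has coefficient
$1/j$. So $(Y,B_Y)$ is $\frac1q$-lc.

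The boundary $B_Y$ has no vertical component. Indeed, $\Phi=1$ on the components
of the $U_j$, so no fixed component is vertical. The moving part is nontrivial
on the general fiber, so by Bertini's theorem all its components are horizontal.

Let $w$ be the valuation which is monomial at a zero-dimensional stratum $y$ of
$\Sigma$ over $o$, and is determined by the following values. In Case A,
$$
w(D_i)=q^{r-i},\qquad w(U_p)=q^r,\qquad
w(U_j)=b^pq^{\,r+(r+1)(p-j)}\quad(j<p).
$$
In Case B,
$$
w(D_i)=q^{r-i}\quad(i\geq2),\qquad w(U_1)=q^{r-1},\qquad w(D_1)=bq^{2r-1}.
$$
The point $y$ lies on every $S_i'$, except that in Case B it lies on $S_1$
instead of $S_1'$. One of the listed values is $1$, so the weight vector of $w$
is primitive, and $w=\ord_{E_w}$ for a prime divisor $E_w$. Substitution gives
$\Phi(E_w)=\frac1q$. Let $|w|=A_{Y,0}(E_w)$ be the sum of the weights. It is at
least $q^rw(U_1)$ in Case A, and at least $w(D_1)$ in Case B. Thus
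\begin{equation}\label{eq size}
|w|\geq\begin{cases}
b^pq^{(r+1)(p+1)-2}&\text{in Case A with }p\geq2,\\
q^{2r}&\text{in Case A with }p=1,\\
bq^{2r-1}&\text{in Case B.}
\end{cases}
\end{equation}

\begin{remark}\label{rem perturb}
Suppose that $(X,B)$ is $\frac1q$-lc on a Fano fibration, and that $aH-(K_X+B)$
is the pullback of an ample $\bQ$-divisor on the base. For small rational
$\delta>0$, the pair $(X,(1-\delta)B)$ is $\frac1q$-klt and
$aH-(K_X+(1-\delta)B)$ is ample. This turns our examples into
$(n,d,a,\frac1q)$-Fano fibrations.
\end{remark}

\begin{remark}\label{rem sharp}
Take Case A with $p=m$, $H=eh$ and $b=\alpha e$, for positive integers $\alpha$
and $e$. Then $d=e^m$, $a=(m+1)\alpha$ and $\epsilon=1/q$. The $S_i'$ are nef
and $-K_Y-\sum S_i'$ is effective, so
$$
\Vol(Y,-K_Y+kH)\geq(S_1'+kH)^{m+1}S_2'\cdots S_r'\geq d\,(k+\alpha q^r)^m.
$$
Hence Theorem \ref{thm main}(iii) has the optimal order. For $m\geq2$, by
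\eqref{eq size} the ratio $A_{Y,0}(E_w)/A_{Y,B_Y}(E_w)$ is at least
$d\alpha^mq^{n+rm}$. Hence so does Theorem \ref{thm LCTB}.
\end{remark}

\subsection{A curve of large canonical degree}\label{ss curve}
Let $m=p+1$, $n=m+r$ and $b=\alpha e$. Put $Z=\bP^p\times\bP^1$ and
$H=\OO(e,1)$, so that $H^m=me^{m-1}$. Choose $\alpha q$ distinct points
$t_k\in\bP^1$. Let $\widehat X\to Y\times\bP^1$ be the weighted blow-up of each
$(y,t_k)$ with weights $(w,1)$, and let $E_k$ be the exceptional divisors. Each
has discrepancy $|w|$. The strict transform $\gamma$ of $\{y\}\times\bP^1$
satisfies $E_k\cdot\gamma=1$, so
\begin{equation}\label{eq curve}
K_{\widehat X}\cdot\gamma=\alpha q|w|-2,\qquad H\cdot\gamma=1 .
\end{equation}

Let $X\to Z$ be the relative anti-canonical model of $\widehat X$. Away from the
points $(o,t_k)$ it equals $Y\times\bP^1$. \'Etale locally over such a point it
is toric. Its fan consists of the cones over those faces of
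$$
Q=\operatorname{conv}\{0,\pm e_1,\dots,\pm e_r,e_{r+1},\dots,e_n,(w,1)\}
\subset\bR^n
$$
which do not contain $0$. Here the $e_i$ are the standard basis vectors, with
signs chosen so that $w$ has positive entries.

The polytope $Q$ lies between the heights $x_n=0$ and $x_n=1$, and $w$ is
primitive. So its only lattice points are the listed ones, and all the nonzero
ones are vertices. Hence $X$ is terminal and is isomorphic to $\widehat X$ in
codimension one. The linear function $x_1+\dots+x_{n-1}+(1-|w|)x_n$ equals $1$
on $e_1,\dots,e_{n-1},(w,1)$, and is smaller on the other vertices. So the cone
spanned by these $n$ vectors belongs to both fans. Thus
$\widehat X\dashrightarrow X$ is an isomorphism near $\gamma$, and
\eqref{eq curve} holds on $X$.

It remains to define the boundary. Let $\mathfrak a$ be the ideal of the points
$(o,t_k)$ on $Z$. Then $\mathfrak a\otimes\OO(1,\alpha q)$ is globally
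generated. Repeat the construction of $B_Y$ on $Y\times\bP^1$, adding to each
$\Sigma-\phi$ also $\frac1q$ times a variable member of
$|\mathfrak a\otimes\OO(1,\alpha q)|$. The log discrepancies are now
$$
A_{Y\times\bP^1,\Sigma}(E)+\Phi(E)-\tfrac1q\ord_E(\mathfrak a).
$$
The divisor $\Sigma+\sum_kY\times\{t_k\}$ is snc, so
$\ord_E(\mathfrak a)\leq A_{Y\times\bP^1,\Sigma}(E)$. Also \eqref{eq Phi} holds
over $Y\times\bP^1$, with the same proof. So the pair is $\frac1q$-lc. Each
$E_k$ has log discrepancy $1+\frac1q-\frac1q=1$. Hence the strict transform $B$
of this boundary gives a crepant pair $(X,B)$. It is $\frac1q$-lc, $B$ has no
vertical component, and
$$
K_X+B\sim_\bQ\OO\big(m(b-1)+\tfrac1q,\ \alpha\big).
$$
By Remark \ref{rem perturb}, we obtain a terminal almost-extremal
$(n,me^{m-1},(m+1)\alpha,\frac1q)$-Fano fibration.

\section{Proofs of the main results}
In the first two proofs we assume \eqref{eq normal}, as Remark \ref{rem normal}
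allows. The letters $C$ and $c$ denote positive constants depending only on $n$
and $\eta$.

By \cite[Theorem 1.1]{Birkar21}, the $\eta$-lc Fano varieties of dimension $r$
form a bounded family. So there is $\ell\leq C$ such that $-\ell K_F$ is very
ample and $(-\ell K_F)^r\leq C$. Apply Theorem \ref{thm lct} to $(F,B|_F)$ with
$G=L=-\ell K_F$. It shows that \eqref{eq mu} holds with
\begin{equation}\label{eq s}
1/\mu\leq C\epsilon^{-r},\qquad s\leq Ca\,\epsilon^{-r}.
\end{equation}
This uses the $\epsilon$-lc condition only over the generic point of $Z$.

\begin{proof}[Proof of Theorem \ref{thm LCTB}]
It suffices to show that every prime divisor $E$ over $X$ satisfies
\begin{equation}\label{eq goal}
\ord_E(B)\leq Cd\,s^m\epsilon^{-n}A_{X,B}(E).
\end{equation}
If $E$ is horizontal, then $\ord_E(B)\leq A_{X,B}(E)/\mu$ by \eqref{eq mu}. So
let $E$ be vertical, and take $D$ as in Proposition \ref{prop base}.

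Put $G=\ell(a+s)f^*H$ and $L=-\ell K_X+2G$. By Proposition \ref{prop sections}
and Corollary \ref{cor sections}, $|L-G|\neq\emptyset$ and $|L|$ is birational.
By Proposition \ref{prop volume}, $\Vol(X,L)\leq Cds^m$. For small $\delta>0$,
the divisor $G-(K_X+(1-\delta)B)$ is ample. Apply Theorem \ref{thm lct} to
$(X,(1-\delta)B)$ and let $\delta\to0$. We get
$$
s\ord_E(f^*D)\leq Cd\,s^m\epsilon^{-n}A_{X,B}(E).
$$
Since $\ord_E(B)=\beta(E)+A_{X,B}(E)/\mu$, Proposition \ref{prop base} now gives
\eqref{eq goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Parts (ii) and (iii) follow from Corollary \ref{cor sections}, Proposition
\ref{prop volume} and \eqref{eq s}.

For (i) we argue as in \cite[Lemma 3.2]{Jiang}. If $m=1$, put $t=\mu$. If
$m\geq2$, apply \eqref{eq goal} to the fibration $X_1\to Z_1$ of Remark
\ref{rem normal}. Since $(n-1)+r(m-1)=m(r+1)-1$, the pair
$(X_1,(1+t)B|_{X_1})$ is klt for some rational
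$$
t\geq\frac{c\,\epsilon^{\,m(r+1)-1}}{d\,a^{m-1}} .
$$
In both cases, the non-klt locus of $(X,(1+t)B)$ lies in finitely many fibers of
$f$. Consider
$$
K_X+(1+t)B+2nH\sim_\bQ tB+(a+2n)H .
$$
This divisor is positive on curves in fibers, because $B$ is $f$-ample. Every
other curve has $H$-degree at least $1$. So the divisor is nef by Theorem
\ref{thm cone}. Since $B+kH$ is ample for $k\gg0$, it is ample for all
$k>(a+2n)/t$. Finally $-K_X\sim_\bQ B-aH$, which gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor bir}]
Apply Theorem \ref{thm main}(ii) and (iii) with $\eta=\epsilon$ and $j=\ell$.
They show that $X$ is birational to a projective variety of bounded degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Put $q=\lfloor1/\epsilon\rfloor$ and $\alpha=\lfloor a/(m+1)\rfloor$.

If $m=1$, take $X=Y$ as in Remark \ref{rem sharp}, with $e=d$. The curve
$\gamma=S_1\cap\dots\cap S_r$ satisfies $H\cdot\gamma=d$ and
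$K_X\cdot\gamma=2b\sum\xi_i-2\geq\alpha dq^r$. So $-K_X+kH$ is not nef for
$k<\alpha q^r$.

If $m\geq2$, let $e$ be the largest integer with $me^{m-1}\leq d$, and take $X$
from Subsection \ref{ss curve}. By \eqref{eq curve}, $-K_X+kH$ is not nef for
$k<\frac12\alpha q|w|$. For $m\geq3$, Case A and \eqref{eq size} give
$$
\alpha q|w|\geq\alpha^me^{m-1}q^{\,m(r+1)-1}\geq cN_0 .
$$
For $m=2$, Case A gives $\alpha q|w|\geq\alpha q^{2r+1}$, and Case B gives
$\alpha q|w|\geq\alpha^2eq^{2r}$. We take whichever is larger.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ambro04} F.~Ambro, \emph{Shokurov's boundary property},
J. Differential Geom. \textbf{67} (2004).
\bibitem{Ambro16} F.~Ambro, \emph{Variation of log canonical thresholds in
linear systems}, Int. Math. Res. Not. (2016).
\bibitem{BDY} P.~Bie, P.~Du, Z.~Yu, \emph{Sharp polynomial upper bounds for
anticanonical volumes}, arXiv:2610.10537.
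\bibitem{Birkar21} C.~Birkar, \emph{Singularities of linear systems and
boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).
\bibitem{Birkar24} C.~Birkar, \emph{Boundedness of Fano type fibrations},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024); arXiv:2209.08797.
\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, T.~Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).
\bibitem{CP} G.~Codogni, Zs.~Patakfalvi, \emph{Positivity of the CM line bundle
for families of K-stable klt Fano varieties}, Invent. Math. \textbf{223} (2021).
\bibitem{Fujino} O.~Fujino, \emph{Fundamental theorems for the log minimal model
program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).
\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{Hensley} D.~Hensley, \emph{Lattice vertex polytopes with interior
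lattice points}, Pacific J. Math. \textbf{105} (1983).
\bibitem{Jiang} C.~Jiang, \emph{On birational boundedness of Fano fibrations},
Amer. J. Math. \textbf{140} (2018); arXiv:1509.08722.
\bibitem{JZ} C.~Jiang, Y.~Zou, \emph{An effective upper bound for anti-canonical
volumes of singular Fano threefolds}, Tohoku Math. J. \textbf{76} (2024).
\bibitem{Jiao} J.~Jiao, \emph{Boundedness of polarized log Calabi--Yau
fibrations}, arXiv:2202.07238.
\bibitem{KK} K.~Kaveh, A.~G.~Khovanskii, \emph{Newton--Okounkov bodies,
semigroups of integral points, graded algebras and intersection theory},
Ann. of Math. \textbf{176} (2012).
\bibitem{Kollar} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms},
Princeton Univ. Press, 1995.
\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.
\bibitem{Kuchle} O.~K\"uchle, \emph{Multiple point Seshadri constants and the
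dimension of adjoint linear series}, Ann. Inst. Fourier \textbf{46} (1996).
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II},
Springer, 2004.
\bibitem{PS} M.~Popa, C.~Schnell, \emph{On direct images of pluricanonical
bundles}, Algebra Number Theory \textbf{8} (2014).
\end{thebibliography}

\end{document}
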